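\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Positive discrepancy of 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

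\begin{abstract}
We show that the smallest positive discrepancy of a $3$-uniform hypergraph with $n$ vertices and edge density $1/2$ has order $n^2\sqrt{\log\log n/\log n}$. In particular, the $n^2$ lower bound of Erd\H{o}s and Spencer has no one-sided version, and random hypergraphs are not extremal. Our lower bound, of order $\sqrt d\,n\sqrt{\log\log n/\log n}$, holds for every average degree $d\ge1$ as long as the density is bounded away from $1$. It is proved by testing the adjacency tensor against truncated Gaussian vectors, one spectral scale at a time. The matching construction distributes the hypergraph over about $\log n/\log\log n$ scales, in such a way that a vertex set can gain from only a bounded number of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph on $[n]:=\{1,\ldots,n\}$, with edge density $p:=e(H)/\binom nr$ and average degree $d:=p\binom{n-1}{r-1}$. For $U\subseteq[n]$, let $e(U)$ be the number of edges inside $U$. The \emph{positive} and \emph{negative discrepancy} of $H$ are
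\begin{equation}\label{eq:def}
\disc^+(H):=\max_{U\subseteq[n]}\Big\{e(U)-p\binom{|U|}r\Big\},\qquad
\disc^-(H):=\max_{U\subseteq[n]}\Big\{p\binom{|U|}r-e(U)\Big\},
\end{equation}
and the larger of the two is the \emph{discrepancy} $\disc(H)$. We are interested in how small $\disc^+(H)$ can be.

The two-sided problem is solved. Erd\H{o}s and Spencer \cite{ES} showed that the minimum discrepancy at density $1/2$ has order $n^{(r+1)/2}$. More generally, the minimum has order $\sqrt d\,n$ whenever $d\ge1$ and $p\le1/2$, and random hypergraphs attain this order (see \cite{EGPS,BS,RT}). The one-sided problem is more delicate, already for graphs. Extending a theorem of Alon \cite{Alon}, R\"aty, Sudakov and Tomon \cite{RST} proved that $\disc^+=\Omega(\sqrt d\,n)$ for graphs with $1\le d\le n^{2/3}$, and showed that this fails for denser graphs, contrary to a conjecture of Verstra\"ete. Sharp bounds for dense graphs have been obtained recently (see \cite{JTY} and the references therein).

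Much less is known for hypergraphs. Bollob\'as and Scott \cite{BS} proved that $\disc^+(H)\disc^-(H)=\Omega(p(1-p)n^{r+1})$ if $p(1-p)\ge1/n$, which gives only $\disc^+(H)=\Omega(n)$. R\"aty and Tomon \cite{RT} obtained the sharp bound $\disc^+(H)=\Omega(\sqrt d\,n)$ for $1\le d<n^{2/3}$, and Janzer and Portier \cite{JP} have announced a wider range of degrees for the related problem of bisection width. For $3$-uniform hypergraphs of density $1/2$, the fourth moment method (as in \cite{AGK}) gives $\disc^+(H)=\Omega(n^{3/2})$. To our knowledge, the literature leaves the minimum between $n^{3/2}$ and $n^2$. The following examples show why one might expect the answer to be $n^2$.

\begin{ex}
A uniformly random $3$-uniform hypergraph has $\disc^+(H)=\Theta(n^2)$ with high probability. The upper bound is a union bound over $U$, and the lower bound then follows from the inequality of Bollob\'as and Scott.
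\end{ex}

\begin{ex}
The graph $K_{n/2,n/2}$ has positive discrepancy $O(n)$, far below the value $n^{3/2}$ of a random graph. Its $3$-uniform analogue consists of the triples which meet both halves of $[n]$, and it gives no such saving. Taking $n/4$ vertices from each half shows that $\disc^+\ge n^2/64-O(n)$.
\end{ex}

\paragraph{\textbf{Main Contributions}}
We settle the problem for $r=3$ and density $1/2$, up to a constant factor.
\begin{itemize}
\item[(i)] We construct $3$-uniform hypergraphs of density $1/2$ with $\disc^+(H)=O(n^2\sqrt{\log\log n/\log n})$ (Theorem \ref{thm:main} (ii)). Thus the bound $\Omega(\sqrt d\,n)$ of \cite{RT} does not extend to all degrees when $r=3$.
\item[(ii)] We prove a matching lower bound, which applies to every degree $d\ge1$ when the density is bounded away from $1$ (Theorem \ref{thm:main} (i)). So, unlike graphs, these hypergraphs never beat the random construction by a power of $n$.
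\end{itemize}

\section{Main Results}

\begin{thm}\label{thm:main}
For every $\gamma>0$ there are constants $c,C>0$ such that the following statements hold for all large $n$.
\begin{itemize}
\item[(i)] Every $3$-uniform hypergraph $H$ on $[n]$ with average degree $d\ge1$ and density $p\le1-\gamma$ satisfies
\[
\disc^+(H)\ge c\sqrt d\,n\sqrt{\frac{\log\log n}{\log n}}.
\]
\item[(ii)] There is a $3$-uniform hypergraph $H$ on $[n]$ with $\lfloor\frac12\binom n3\rfloor$ edges and
\[
\disc^+(H)\le Cn^2\sqrt{\frac{\log\log n}{\log n}}.
\]
\end{itemize}
\end{thm}

Taking complements exchanges the two quantities in \eqref{eq:def}, which gives the following.

\begin{corr}
Among $3$-uniform hypergraphs with $n$ vertices and $\lfloor\frac12\binom n3\rfloor$ edges, the minimum of $\disc^+$ and the minimum of $\disc^-$ are both $\Theta\big(n^2\sqrt{\log\log n/\log n}\big)$.
\end{corr}

\begin{remark}
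We prove that part (i) is sharp only at density $1/2$. By \cite{RT}, the logarithmic factor can be removed when $d<n^{2/3}$. We do not locate the degree at which it first becomes necessary.
\end{remark}

Each part of the theorem rests on an inequality for cubic forms, stated in the next two subsections. Throughout, $L:=\log n$ and $n$ is large. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_\op$ for the operator norm. We also set $M[x]:=x^\top Mx$ and $x(S):=\sum_{v\in S}x_v$.

\subsection{A One-Sided Inequality for Tensors}\label{sec:tensor}

For a $3$-tensor $J$, let $\rho_2(J)$ and $\rho_3(J)$ be the Gram matrices of its slices in the second and third coordinates, so that $\rho_2(J)_{ii'}=\sum_{a,c}J_{aic}J_{ai'c}$. For a symmetric tensor they coincide, and we write $\rho(J)$.

Small positive discrepancy does not bound the trilinear form of $H$ on the whole cube. It does so only up to a quadratic correction, as in condition (c) below.

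\begin{prop}\label{prop:tensor}
Fix $\gamma,C_0>0$. Let $T$ be a symmetric $3$-tensor and $\Gamma$ a symmetric matrix, both indexed by a set $V'$ of size at most $n$, and let $\delta>0$. Suppose that
\begin{itemize}
\item[(a)] $\|T\|^2\ge\gamma n$, $\ \Gamma\succeq I+\rho(T)$, and $\Gamma_{ii}\le C_0$ for all $i$;
\item[(b)] $\sum_{i\in V',\,j,k\in S}T_{ijk}^2\le C_0|S|^2/n+n/L^2$ for all $S\subseteq V'$;
\item[(c)] $T(x,y,z)\le\delta\big(n+\Gamma[x]+\Gamma[y]+\Gamma[z]\big)$ for all $x,y,z\in[-1,1]^{V'}$.
\end{itemize}
Then $\delta\ge c\sqrt{\log L/L}$, where $c=c(\gamma,C_0)>0$.
\end{prop}

\subsection{Ladders}\label{sec:ladder}

Let $\Delta$ be the power of two in $[L,2L)$, let $t$ be the largest power of two with $\Delta^{t^2}\le n^{1/4000}$, and put
\begin{equation}\label{eq:param}
G:=t^2,\qquad \eps:=1/t=\Theta\big(\sqrt{\log L/L}\big).
\end{equation}
Our construction is built from families of linear forms with $G$ different scales.

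\begin{defn}[Ladder]\label{def:ladder}
Let $A,B\subseteq[n]$ be disjoint sets of size $N$. A ladder from $A$ to $B$ with parameters $(K,\lambda)$ consists of the following data, where $s:=N/K$, $\lambda_g:=\lambda\Delta^g$ and $m_g:=s/(G\lambda_g)$ for $g\in[G]$.
\begin{itemize}
\item A partition of $A$ into $K$ cells $A_c$ of size $s$, and of each cell into $G$ parts $A_{c,g}$ of equal size.
\item For each $g$, a partition of $B$ into $m_g$ classes $B_{g,i}$, each of size $N/m_g=KG\lambda_g$.
\item Vectors $\phi_i(v)$, for $v\in A_{c,g}$ and $i\in[m_g]$, and $\xi_{c,g}(w)$, for $w\in B$, in the unit ball of a Euclidean space.
\end{itemize}
For $x\in\R^n$ and $v\in A_{c,g}$, set $f_v(x):=\sum_i\sum_{w\in B_{g,i}}\langle\phi_i(v),\xi_{c,g}(w)\rangle x_w$, and set
\[
Y_{c,g}:=\Big(\sum_{v\in A_{c,g}}x_v\phi_i(v)\Big)_{i\in[m_g]},\qquad
Z_{c,g}:=\Big(\sum_{w\in B_{g,i}}x_w\xi_{c,g}(w)\Big)_{i\in[m_g]}.
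\]
With $\alpha:=x([n])/n$ and $W_S:=x(S)-\alpha|S|$, the quadratic form of the ladder is
\[
Q[x]:=\sum_{c,g}\Big(\frac{\|Y_{c,g}\|^2}{m_g}+\frac{\|Z_{c,g}\|^2}{KG}+W_{A_{c,g}}^2\Big)+\sum_{g,i}W_{B_{g,i}}^2.
\]
\end{defn}

Note that $\sum_{v\in A_{c,g}}x_vf_v(x)=\langle Y_{c,g},Z_{c,g}\rangle$, and that all entries of the matrix $Q$ are $O(G)$.

\begin{defn}\label{def:adm}
Let $P=L^k$ for a fixed $k\ge10$, and let $\beta\ge1$. A ladder is $(P,\beta)$-admissible if $K\ge P^3$, $\lambda\ge n^{1/400}$, $\beta\le\lambda^{1/3}$, $s\ge\lambda^6$, and for all $x\in\{0,1\}^n$ and all $c,g$,
\begin{equation}\label{eq:adm}
\|Y_{c,g}\|^2\le P\big(\beta m_g\,x(A_{c,g})+x(A_{c,g})^2\big),\qquad
\sum_{c'}\|Z_{c',g}\|^2\le P\sum_i\big(\beta K\,x(B_{g,i})+x(B_{g,i})^2\big).
\end{equation}
\end{defn}

\begin{prop}\label{prop:ladder}
Consider a $(P,\beta)$-admissible ladder, $x\in\{0,1\}^n$ and $\kappa\in(0,1]$. Let $\omega_1,\ldots,\omega_K\in\R$ and $\Xi\ge0$ satisfy
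\begin{equation}\label{eq:control}
\sum_c\omega_c^2\le K\Xi,\qquad \sum_{c:\ \omega_c^2>P\Xi}\omega_c^2\le \frac{PK\Xi}s.
\end{equation}
Then, with $C$ depending only on the exponent $k$,
\[
\sum_c\omega_c\sum_{v\in A_c}x_vf_v(x)\le\kappa\sum_{v\in A}x_vf_v(x)^2+\frac{C\alpha N\Xi}{\kappa G}+\frac{\alpha n\,Q[x]+n^2}P.
\]
\end{prop}

\begin{remark}
For an evenly spread $x$, completing the square gives this bound without the factor $G$ in the denominator. That factor is gained because the square has to be completed at only $O(1)$ of the scales. The choice $\kappa\asymp G^{-1/2}=\eps$ balances the first two terms, and this is the source of the saving in Theorem \ref{thm:main} (ii).
\end{remark}

\section{Proofs}
\subsection{Proof of Main Results}

We write $a\lesssim b$ for $a=O(b)$, and $C$ denotes a constant which need not be the same at each occurrence. We need two lemmas, whose proofs are in Section \ref{sec:aux}. For a symmetric matrix $B$, let $|B|:=(B^2)^{1/2}$.

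\begin{lmm}[One-sided polarization]\label{lem:polar}
Let $T$ be a symmetric $3$-tensor on $[n]$ which vanishes whenever two indices agree. Suppose that $T(\one,\one,\one)=0$ and $T(u,u,u)\le6\delta n$ for all $u\in[0,1]^n$. Then the matrix $B:=T(\one,\cdot,\cdot)$ satisfies $\tr|B|\le32\pi\delta n$, and for all $x,y,z\in[-1,1]^n$,
\[
B[y]\le16\delta n,\qquad T(x,y,z)\le216\,\delta n+\tfrac32\big(|B|[x]+|B|[y]+|B|[z]\big).
\]
\end{lmm}

\begin{lmm}\label{lem:matrix}
Let $M$ be a $k\times m$ matrix, $k,m\le n$, with independent mean zero entries in $[-1,1]$. With probability at least $1-n^{-5}$, the following hold for all $y\in\R^k$ and $\zeta\in\R^m$, with an absolute constant $C$.
\begin{itemize}
\item[(i)] $\|M^\top y\|^2\le CL\,(m\|y\|^2+\|y\|_1^2)$.
\item[(ii)] $\|M\zeta\|^2\le C(k+m+L)\|\zeta\|^2$, and the squares $(M\zeta)_i^2$ which exceed $CL\|\zeta\|^2$ have sum at most $CLm\|\zeta\|^2$.
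\end{itemize}
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
For $1\le d<n^{2/3}$ we have $\disc^+(H)=\Omega(\sqrt d\,n)$ by \cite[Theorem 1.5]{RT}, so assume $d\ge n^{2/3}$. Suppose that $\disc^+(H)\le\delta\sqrt d\,n$ with $\delta\in(0,1]$. Set
\[
T_{ijk}:=\big(\one_{\{\{i,j,k\}\in H\}}-p\big)/\sqrt d
\]
for distinct $i,j,k$, and $T_{ijk}:=0$ otherwise. The polynomial $T(u,u,u)$ is multilinear, so its maximum on $[0,1]^n$ is attained at a vertex. Hence Lemma \ref{lem:polar} applies. Also $\|T\|^2=2(1-p)n\ge2\gamma n$. Since $2p/d\le5/n^2$, every entry satisfies
\begin{equation}\label{eq:entry}
T_{ijk}^2\le T_{ijk}/\sqrt d+5/n^2.
\end{equation}
Summing over $i\in[n]$ and $j,k\in S$, and using $B[\one_S]\le16n$, gives
\begin{equation}\label{eq:pairs}
\sum_{i\in[n],\,j,k\in S}T_{ijk}^2\le 16n/\sqrt d+5|S|^2/n.
\end{equation}
Next, $B[\one+\one_S]\le64n$, $B[\one]=0$ and $B[\one_S]\ge-pn|S|^2/\sqrt d$. It follows that $T(\one_S,\one,\one)/\sqrt d\le2|S|+o(n)$, and so \eqref{eq:entry} gives
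\[
\sum_{i\in S}\rho(T)_{ii}\le7|S|+o(n).
\]

Delete the $\lfloor\gamma n/25\rfloor$ vertices with the largest values of $\rho(T)_{ii}+|B|_{ii}/\delta$. These values sum to $O(n)$, so they are $O(1/\gamma)$ on the remaining set $V'$. The restriction $T'$ of $T$ to $V'$ has $\|T'\|^2\ge2\gamma n-\frac{21}{25}\gamma n-o(n)\ge\gamma n$. Put
\[
\Gamma:=I+\rho(T')+\delta^{-1}|B|_{V'\times V'}.
\]
Then condition (a) of Proposition \ref{prop:tensor} holds, (b) follows from \eqref{eq:pairs}, and (c) holds with $216\delta$ in place of $\delta$ by Lemma \ref{lem:polar}. Thus $\delta\gtrsim\sqrt{\log L/L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $t,G,\eps$ be as in \eqref{eq:param}, and write $x^e:=\prod_{v\in e}x_v$ for a triple $e$.

\medskip\noindent\textbf{Step 1: Reduction to weights.}
It suffices to find weights $h_e\in[-1,1]$ such that
\begin{equation}\label{eq:goal}
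\max_{x\in\{0,1\}^n}\sum_eh_ex^e\lesssim\eps n^2,\qquad
\Big|\sum_eh_e\Big|\lesssim\eps n^2,\qquad
\sum_e(1-|h_e|)\lesssim\eps^2n^3.
\end{equation}
Indeed, choose independent signs $h_e^*$ with means $h_e$. Their total variance is $O(\eps^2n^3)$. By Bernstein's inequality and a union bound, with positive probability $|\sum_e(h^*_e-h_e)x^e|\lesssim\eps n^2$ for all $2^n$ vectors $x$. After changing $O(\eps n^2)$ signs, exactly $\lfloor\frac12\binom n3\rfloor$ of them are positive, and we take those triples as the edges of $H$.

Adding $O(\sqrt n)$ vertices, with weight zero on all new triples, preserves \eqref{eq:goal}. So we may assume that $n$ is divisible by every power of two up to $\sqrt n$.

\medskip\noindent\textbf{Step 2: Random ladders.}
Let $\lambda',\mu,\lambda'',K'$ be the smallest powers of two which are at least $n^{1/10}$, $n^{1/40}$, $n^{1/300}$, $L^{30}$, respectively. All partitions below are into consecutive intervals of equal length. Divide $[n]$ into $t$ \emph{sectors}, into $G$ \emph{segments}, into \emph{atoms} of length $\mu$, and into \emph{double atoms} of length $2\mu$. Let $a(v):=1$ on the first atom of each double atom and $a(v):=-1$ on the second.

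A \emph{pair} $(A,B)$ consists of the two halves, in either order, of a dyadic subinterval of $[n]$ containing at least two sectors. We write $N=|A|$, so that $N\ge\eps n$. Two vertices $v,w$ in different sectors determine a unique pair with $v\in A$ and $w\in B$. For each pair we make the following independent random choices.

The \emph{coarse ladder} goes from $A$ to $B$ and has parameters $(K',\lambda')$. Each of the functions $\phi_i(\cdot)$ and $\xi_{c,g}(\cdot)$ equals $a(\cdot)$ times an independent uniform sign on each double atom. We write its linear forms as
\[
z_v=\sum_{w\in B}b_v(w)x_w\quad(v\in A),\qquad b_v(w)\in\{\pm1\}.
\]
Its parts and classes are unions of double atoms, and its cells and classes lie inside segments. In particular, $b_v(w)$ depends only on the atoms of $v$ and $w$.

The \emph{fine ladders} go from $B$ to $A$ and have parameters $(N/\mu,\lambda'')$, so their cells are the atoms of $B$. Choose independent uniform elements $\iota_i(w)$ and $\tau_{c,g}(v)$ of $[t]$. If $w\in B$ lies in the part $(c,g)$ and $v\in A$ lies in the class $(g,i)$, set $r_w(v):=\one_{\{\iota_i(w)=\tau_{c,g}(v)\}}$. With $\mathbf e_1,\ldots,\mathbf e_t$ the standard basis of $\R^t$,
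\[
r_w(v)-\eps=\big\langle \mathbf e_{\iota_i(w)}-\eps\one,\ \mathbf e_{\tau_{c,g}(v)}-\eps\one\big\rangle.
\]
Hence, for each sector or segment $S\subseteq A$, each of the two families
\[
f_{w,S}:=\sum_{v\in S}(r_w(v)-\eps)\,b_v(w)\,x_v,\qquad
f'_{w,S}:=\sum_{v\in S}(r_w(v)-\eps)\,b_w(v)\,x_v\qquad(w\in B)
\]
is the family of linear forms of a ladder. Here the factor $\one_S(v)b_v(w)$, or $\one_S(v)b_w(v)$, is absorbed into $\xi_{c,g}(v)$, which is possible because it depends on $w$ only through the cell $c$. There are at most $L^2$ ladders in total.

We apply Lemma \ref{lem:matrix} to the matrix of the $\phi$'s on each part, with columns indexed by $i$, and to the matrix of the $\xi$'s on each class, with columns indexed by $c$. For coarse ladders the rows are double atoms and the entries are the random signs. For fine ladders the rows are vertices; we condition on the coarse ladders and treat the $t$ coordinates separately. With probability $1-o(1)$ the conclusion holds for all of these at most $n^2$ matrices. Part (i) of the lemma then gives \eqref{eq:adm}. For a coarse ladder one takes $y$ to be the vector of the sums of $a(v)x_v$ over double atoms, for which $\|y\|^2\le2\mu\|y\|_1$. Thus the coarse ladders are $(L^{10},2\mu)$-admissible, and the fine ladders are $(L^{40},1)$-admissible.

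\medskip\noindent\textbf{Step 3: The main weights.}
Below, $I$ denotes a sector and $J$ a segment, and $I(v),J(v)$ are those containing $v$. For each $A$, fix a matrix $\Theta$ indexed by the $tN/n$ sectors of $A$, with $\Theta_{II'}=\pm1$ if $I'$ precedes $I$, with $\Theta_{II'}=0$ otherwise, and with $\|\Theta\|_\op^2\lesssim tN/n$. Random signs give such a matrix, by \eqref{eq:vershynin} below. Let $\vartheta\in[0,1]$ be a number to be chosen in Step 5.

A triple not contained in a sector can be written uniquely as $e=\{u,v,w\}$, with $u<v$ in $A$ and $w\in B$ for some pair $(A,B)$. Define
\[
\chi_e:=\begin{cases}
(1-r_w(v))\,\Theta_{I(v)I(u)}\,a(u)\,b_v(w)-r_w(v)\,b_w(u)\,b_w(v)&\text{if }I(u)\ne I(v)\quad\text{(type 1)},\\
\vartheta\,(1-r_w(v))\,a(u)\,b_v(w)&\text{if }I(u)=I(v),\ J(u)\neq J(v)\quad\text{(type 2)}.
\end{cases}
\]
All remaining triples have type 3 and $\chi_e:=0$. There are $O(\eps n^3)$ triples of type 2 and $O(\eps^2n^3)$ of type 3.

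For a fixed pair, introduce the linear forms
\[
X_I:=\sum_{u\in I}a(u)x_u,\qquad p_I:=\sum_{I'\subseteq A}\Theta_{II'}X_{I'},\qquad z_{w,I}:=\sum_{u\in I}b_w(u)x_u.
\]
Let $q_J$ be the sum of $a(u)x_u$ over the vertices which precede $J$ in its sector. Let $z_{w,<I}$ be the sum of $z_{w,I'}$ over the sectors $I'\subseteq A$ preceding $I$. For $w\in B$, the form $z_w=\sum_{I\subseteq A}z_{w,I}$ belongs to the coarse ladder of the pair $(B,A)$. Writing $r_w(v)=\eps+(r_w(v)-\eps)$, we see that the contribution of $(A,B)$ to $\sum_e\chi_ex^e$ equals
\begin{align}
&(1-\eps)\sum_{v\in A}\big(p_{I(v)}+\vartheta q_{J(v)}\big)x_vz_v
-\frac\eps2\sum_{w\in B}x_wz_w^2+\frac\eps2\sum_{w\in B}\sum_Ix_wz_{w,I}^2\label{eq:line1}\\
&\qquad-\sum_{w\in B}x_w\Big(\sum_Ip_If_{w,I}+\vartheta\sum_Jq_Jf_{w,J}+\sum_Iz_{w,<I}f'_{w,I}\Big),\label{eq:line2}
\end{align}
where $I$ and $J$ range over the sectors and segments of $A$.

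\medskip\noindent\textbf{Step 4: Applying the ladder inequality.}
Fix $x\in\{0,1\}^n$. With $Z_{c,g}$ taken from the coarse ladder of $(B,A)$, set
\[
Q_A^*[x]:=\frac1{K'G}\sum_{c,g}\|Z_{c,g}\|^2,\qquad
Q_A[x]:=\eps\sum_{I\subseteq A}X_I^2+\eps^2\sum_{J\subseteq A}q_J^2+\eps\,Q_A^*[x].
\]
The matrix $Q_A$ has entries $O(\eps)$, and is supported on pairs of vertices in a common sector of $A$. We apply Proposition \ref{prop:ladder} to the first sum in \eqref{eq:line1} and to each term of \eqref{eq:line2}. We claim that the resulting terms $C\alpha N\Xi/(\kappa G)$ add up to $O(\alpha N\,Q_A[x])$.

For \eqref{eq:line1}, take $\kappa=\eps/2$ and let $\Xi$ be the mean of the $\omega_c^2$. Since $\omega$ is constant on segments, $\omega_c^2\le G\Xi$, so \eqref{eq:control} holds. By the choice of $\Theta$ and the bound $N\ge\eps n$,
\[
\Xi\lesssim\sum_IX_I^2+\frac n{GN}\sum_Jq_J^2\le Q_A[x]/\eps.
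\]
As $\kappa G=1/(2\eps)$, this term is of the claimed size.

For \eqref{eq:line2}, take $\kappa=1/10$. In the first two sums $\omega$ does not depend on the cell, so we may take $\Xi=p_I^2$ and $\Xi=q_J^2$. Their total contribution is of the claimed size because $G^{-1}(\sum_Ip_I^2+\sum_Jq_J^2)\lesssim Q_A[x]$.

In the third sum, $\omega=-z_{w,<I}$ is constant on each atom, and we take $\Xi=C'Q_A^*[x]$ for a large constant $C'$. To check \eqref{eq:control}, consider a part $(c,g)$ of the coarse ladder of $(B,A)$, and let $M$ be its sign matrix. This matrix has $N/(2\mu K'G)$ rows and at most $N/(K'G\lambda')$ columns. On the two atoms of row $i$ we have $\omega=\pm(M\zeta)_i$, where $\zeta$ is obtained from $Z_{c,g}$ by setting some coordinates to zero. The first bound of Lemma \ref{lem:matrix} (ii), summed over the parts, gives $\sum\omega^2\le(N/\mu)\Xi$. Also $CL\|\zeta\|^2\le CLK'G\,Q_A^*[x]\le L^{40}\Xi$. So, by the second bound, the squares $\omega^2$ which exceed $L^{40}\Xi$ have sum $O(LN\Xi/\lambda')$, which is at most $L^{40}N\Xi/\mu^2$. This proves \eqref{eq:control}. There are at most $t$ sectors and $t/G=\eps$, so the claim follows.

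Now sum over all pairs. The term $\frac\eps2\sum_{v\in A}x_vz_v^2$ produced by Proposition \ref{prop:ladder} cancels the second sum in \eqref{eq:line1} for the pair $(B,A)$. We obtain
\begin{equation}\label{eq:dom}
\sum_e\chi_ex^e\le\Psi(x)+n^2/L^8\qquad\text{for all }x\in\{0,1\}^n,
\end{equation}
where $\Psi$ is the cubic form
\[
\Psi(x):=x([n])\,\big(Q_0[x]+Q_1[x]\big)+\sum_{(A,B)}\sum_{w\in B}x_w\Big(\frac\eps2\sum_Iz_{w,I}^2+\frac1{10}\sum_I\big(f_{w,I}^2+(f'_{w,I})^2\big)+\frac1{10}\sum_Jf_{w,J}^2\Big).
\]
Here $Q_0:=C\sum_{(A,B)}(N/n)Q_A$, and $Q_1$ is the sum of $Q/P$ over all the ladders used. Each vertex lies in one set $A$ of each size. Hence $Q_0$ has entries $O(\eps)$ and is supported on pairs in a common sector. The entries of $Q_1$ are $O(G/L^8)=O(\eps^2)$. Note that $\Psi$ does not depend on $\vartheta$.

\medskip\noindent\textbf{Step 5: The final weights.}
The variables $r_w(v)$, for fixed $w$, are independent with mean $\eps$, and $\sum_{(A,B)}N^2\le n^2$. At $x=\one$, all the forms $X_I$, $q_J$, $z_{w,I}$ and $W_S$ vanish, as do the vectors $Y_{c,g}$ and $Z_{c,g}$ of the coarse ladders. Therefore $\sum_e\chi_e=0$. Moreover, $f_{w,S}(\one)$ and $f'_{w,S}(\one)$ have second moment at most $\eps|S|$, and $\E\,Q[\one]\le2N$ for every fine ladder. By Markov's inequality, we can fix an outcome in Step 2 for which, in addition,
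\begin{equation}\label{eq:markov}
0\le\Psi(\one)\lesssim\eps n^2,\qquad
\sum_{v,w}(r_w(v)-\eps)^2\lesssim\eps n^2,\qquad
\#\{e\text{ of type 2}:r_w(v)=1\}\lesssim\eps^2n^3.
\end{equation}

Let $\psi_e$ be the coefficient of $x^e$ in $\Psi$. Consider the other monomials of $\Psi$, which have a repeated variable. By the bounds on the entries of $Q_0,Q_1$ and by \eqref{eq:markov}, the absolute values of their coefficients sum to $O(\eps n^2)$. So \eqref{eq:dom} and \eqref{eq:markov} show that the weights $\chi_e-\psi_e$ satisfy the first two conditions of \eqref{eq:goal}. It remains to examine their size.
\begin{itemize}
\item For type 1, we have $|\chi_e|=1$. Only $Q_1$ contributes to $\psi_e$, so $\psi_e=O(\eps^2)$.
\item For type 2 with $r_w(v)=0$, we have $|\chi_e|=\vartheta$ and $|\psi_e|\le C''\eps$ for an absolute constant $C''$. Choose $\vartheta:=1-C''\eps$. Then $1-2C''\eps\le|\chi_e-\psi_e|\le1$.
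\item For the remaining $O(\eps^2n^3)$ triples, we have $\chi_e=0$ and $|\psi_e|\le6/10+O(\eps)\le1$.
\end{itemize}
Consequently $h_e:=(\chi_e-\psi_e)/(1+C\eps^2)$ lies in $[-1,1]$ for a suitable $C$, and satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Proofs for Section \ref{sec:tensor}}

In this subsection we work under the assumptions of Proposition \ref{prop:tensor}, and set $R:=L^{1/50}$. We write $(A_1\otimes A_2\otimes A_3)J$ for the tensor obtained by applying the matrix $A_i$ in the $i$-th coordinate of $J$. We will often use that
\[
\rho_2\big((A_1\otimes A_2\otimes A_3)J\big)\preceq\|A_1\|_\op^2\|A_3\|_\op^2\,A_2\,\rho_2(J)\,A_2^\top,
\]
and the analogous bound for $\rho_3$. For a matrix $Z$, put $\mathfrak c(Z):=\tr(\Gamma ZZ^\top)+n\|Z\|_\op^2/L^2$. The next lemma is proved in Section \ref{sec:aux}.

\begin{lmm}[Gaussian test]\label{lem:test}
Fix $C_1,M\ge1$. Let $X,Z$ be matrices such that the diagonal entries of $XX^\top$ and $ZZ^\top$ are at most $C_1/R$. Let $J$ be a tensor with $\rho_2(J),\rho_3(J)\preceq\Lambda I$, and with $\rho_2(J)_{ii}\le\tau\le C_1$ for all $i$. Then, for large $n$,
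\begin{align*}
\langle T,(X\otimes I\otimes Z)J\rangle\lesssim{}&\delta M\Big(n+n\|X\|_\op^2+\mathfrak c(Z)+\tr(\Gamma\rho_2(J))+\Lambda\tau\|J\|^2\Big)\\
&+\frac1M\|X\|_\op\|J\|\sqrt{\mathfrak c(Z)},
\end{align*}
where the implied constant does not depend on $M$.
\end{lmm}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
Let $M$ be a large constant, chosen at the end. No implied constant below depends on it.

\medskip\noindent\textbf{Step 1: Spectral decomposition.}
Put $\ell:=\lceil100L/\log L\rceil$. The eigenvalues of $\Gamma$ lie in $[1,C_0n]\subseteq[1,R^\ell)$. Let $\Pi_j$ be the spectral projection of $\Gamma$ for $[R^j,R^{j+1})$, and define $\Pi_{\le j}$ and $\Pi_{\ge j}$ by summation. Then
\begin{equation}\label{eq:lev}
(\Pi_{\ge j})_{ii}\le C_0R^{-j},\qquad\rank\Pi_{\ge j}\le C_0nR^{-j}.
\end{equation}
For $0\le j<\ell$, set
\[
J_j:=(\Pi_{\ge j}\otimes\Pi_{\le j}\otimes\Pi_j)T,\qquad
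\theta_j:=\frac1n\sum_{|l-j|\le200}\tr(\Gamma\Pi_l)+\frac{\|J_j\|^2}n+\frac1L.
\]
The $J_j$ are orthogonal and $\|T\|^2\le\tr\Gamma\le C_0n$, so $\sum_j\theta_j\lesssim1$. By the symmetry of $T$,
\begin{equation}\label{eq:total}
\gamma n\le\|T\|^2\le6\sum_j\|J_j\|^2=6\sum_j\langle T,J_j\rangle.
\end{equation}
Since $\rho(T)\preceq\Gamma$, the matrices $\rho_2(J_j)$ and $\rho_3(J_j)$ are at most $\Gamma\Pi_{\le j}$. They therefore have norm at most $R^{j+1}$ and diagonal entries at most $C_0$.

Call $j$ \emph{exceptional} if $j<200$ or $\theta_j>R^{-14}$. There are $O(R^{14})$ such indices. For these we apply Lemma \ref{lem:test} with $X=R^{(j-1)/2}\Pi_{\ge j}$, $Z=R^{(j-1)/2}\Pi_j$, $J=J_j$ and $\Lambda=R^{j+1}$. After division by $R^{j-1}$, this gives
\begin{equation}\label{eq:exc}
\langle T,J_j\rangle\lesssim\delta MR^2n+\theta_jn/M.
\end{equation}

\medskip\noindent\textbf{Step 2: Heavy vertices.}
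Fix a non-exceptional $j$, and put $\Xi:=R^{j+1}$ and $\Pi':=\Pi_{j-1}+\Pi_j$. Write $J_j=J^{\rm n}+J^{\rm f}$, where
\[
J^{\rm n}:=(I\otimes\Pi'\otimes I)J_j,\qquad J^{\rm f}:=(I\otimes\Pi_{\le j-2}\otimes I)J_j.
\]
Let $S:=\{i:(\Gamma\Pi')_{ii}+\rho_2(J^{\rm f})_{ii}>R^{-6}\}$, so that $|S|\le R^6\theta_jn$. Let $E$ be the coordinate projection onto $S$, and let $D:=I-E$. Then
\begin{equation}\label{eq:split}
J_j=(I\otimes E\otimes E)J_j+(I\otimes E\otimes D)J_j+(I\otimes D\otimes I)J^{\rm n}+(I\otimes D\otimes I)J^{\rm f}.
\end{equation}
By condition (b) and Cauchy--Schwarz, the inner product of $T$ with the first term is $O(R^6\theta_j^{3/2}n)=O(\theta_jn/R)$.

Let $F:=\Pi_{\le j+200}$. The other three terms of \eqref{eq:split} have $\rho_2,\rho_3\preceq\Xi I$. So applying $F$ in their second or third coordinate changes them by $O\big((\Xi\rank(I-F))^{1/2}\big)=O(\sqrt n/L^2)$ in norm. This changes their inner product with $T$ by $O(n/L^2)$.

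We also record two bounds for a matrix $0\preceq\Sigma\preceq\Xi I$:
\begin{equation}\label{eq:filter}
(F\Sigma F)_{ii}\le2\Sigma_{ii}+2C_0R^{-200},\qquad
\tr(\Gamma F\Sigma F)\le\Xi\theta_jn+R^{j-200}\tr\Sigma.
\end{equation}
The first follows from \eqref{eq:lev} applied to $I-F$. The second follows by treating the eigenvalues of $\Gamma$ below and above $R^{j-200}$ separately.

\medskip\noindent\textbf{Step 3: Three tests.}
We apply Lemma \ref{lem:test} three times with $X:=\sqrt{\Xi/\ell}\,\Pi_{\ge j}$. By \eqref{eq:lev}, the diagonal of $XX^\top$ is $O(R/\ell)=O(1/R)$.

For the second and third terms of \eqref{eq:split}, take $Z:=\sqrt\Xi\,FD\Pi'$. For $i\notin S$ we have $\Xi\,\Pi'_{ii}\le R^{-4}$, and also $\Xi\tr\Pi'\le R^2\theta_jn$. So by \eqref{eq:filter}, the diagonal of $ZZ^\top$ is $O(R^{-4})$ and $\mathfrak c(Z)\lesssim\Xi\theta_jn$. For the second term, let $J:=(I\otimes FE\otimes I)J_j$. For the third, let $J$ be $J^{\rm n}$ with its last two coordinates exchanged, which is allowed because $T$ is symmetric. In both cases \eqref{eq:filter} shows that
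\[
\Lambda=\Xi,\qquad\tau=O(1),\qquad\|J\|^2\le\theta_jn,\qquad\tr(\Gamma\rho_2(J))\lesssim\Xi\theta_jn
\]
are valid in Lemma \ref{lem:test}.

For the fourth term, take $Z:=R^{-1}\sqrt\Xi\,\Pi_j$ and $J:=R\,(I\otimes FD\otimes I)J^{\rm f}$. The diagonal of $ZZ^\top$ is $O(1/R)$, and $\mathfrak c(Z)\lesssim R^{-2}\Xi\theta_jn$. The matrix $R^2D\rho_2(J^{\rm f})D$ has norm at most $\Xi$ and diagonal at most $R^{-4}$. Thus \eqref{eq:filter} now gives
\[
\Lambda=R^2\Xi,\qquad\tau=O(R^{-4}),\qquad\|J\|^2\le R^2\theta_jn,\qquad\tr(\Gamma\rho_2(J))\lesssim\Xi\theta_jn.
\]

In each of the three tests, $(X\otimes I\otimes Z)J$ is $\Xi/\sqrt\ell$ times the corresponding term of \eqref{eq:split}, up to applications of $F$ and an exchange of coordinates. Since $\Xi\ge R^{200}\ge\ell$, the bound in Lemma \ref{lem:test} is
\[
O\big(\delta M\,\Xi\,(\ell^{-1}+\theta_j)\,n+M^{-1}\Xi\,\ell^{-1/2}\theta_jn\big).
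\]
Dividing by $\Xi/\sqrt\ell$ and adding the errors from Step 2, we get
\[
\langle T,J_j\rangle\lesssim\delta M\big(\ell^{-1/2}+\ell^{1/2}\theta_j\big)n+\big(M^{-1}+R^{-1}\big)\theta_jn+n/L^2.
\]
Insert this and \eqref{eq:exc} into \eqref{eq:total}. Since $R^{16}\le\sqrt\ell$, we obtain $\gamma\lesssim\delta M\sqrt\ell+M^{-1}+o(1)$. For $M$ large enough, this gives $\delta\gtrsim\ell^{-1/2}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:ladder}}

\begin{proof}[Proof of Proposition \ref{prop:ladder}]
We may assume $\alpha,\Xi>0$. Put $\sigma_{c,g}:=x(A_{c,g})$ and $\mathcal B:=\alpha N\Xi/(\kappa G)$. Note that $G\le L$ and $\Delta^G\le\lambda^{1/10}$. We have to bound $\sum_{c,g}\omega_c\langle Y_{c,g},Z_{c,g}\rangle$. Call a quantity \emph{negligible} if it is at most $L^{O(1)}n^2\lambda^{-1/5}$. Such a quantity is $o(n^2/P)$.

Each class has size $N/m_g\ge\beta K$, so \eqref{eq:adm} gives $\sum_c\|Z_{c,g}\|^2\le2P\alpha nN/m_g$. Fix $g$, and suppose that a set $\mathcal S$ of cells satisfies
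\[
\sigma_{c,g}\le m_g\varrho\quad\text{for all }c\in\mathcal S,\qquad\sum_{c\in\mathcal S}\omega_c^2\sigma_{c,g}\le\Xi\,\mathcal M.
\]
Then \eqref{eq:adm}, Cauchy--Schwarz and the AM--GM inequality give
\begin{equation}\label{eq:crude}
\sum_{c\in\mathcal S}|\omega_c|\,\|Y_{c,g}\|\,\|Z_{c,g}\|\le P\sqrt{2(\beta+\varrho)\,\alpha nN\,\Xi\,\mathcal M}\le\frac{\mathcal B}G+L^{O(1)}(\beta+\varrho)\,n\mathcal M.
\end{equation}
The choice $\varrho=\lambda_g$ is always allowed.

\medskip\noindent\textbf{Case 1: $\omega_c^2>P\Xi$.}
By \eqref{eq:control}, we may take $\mathcal M=PK$ in \eqref{eq:crude}. Since $\lambda_gnK\le n^2\lambda_g/s$, these terms contribute at most $\mathcal B$ plus a negligible quantity.

\medskip\noindent\textbf{Case 2: $\omega_c^2\le P\Xi$ and $\sigma_{c,g}>2\alpha s/G$.}
Let $W:=(\sum_{c,g}W_{A_{c,g}}^2)^{1/2}$. In this case $\sigma_{c,g}\le2W_{A_{c,g}}$, so we may take $\mathcal M=2P\sqrt K\,W$. The total contribution is at most $\mathcal B+L^{O(1)}\lambda_Gn\sqrt K\,W$. Also $W^2\le2\alpha ns$, so $\alpha nW^2\ge W^4/(2s)$. By Young's inequality,
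\[
L^{O(1)}\lambda_Gn\sqrt K\,W\le\frac{\alpha nW^2}P+L^{O(1)}\big(\lambda_Gn\sqrt K\big)^{4/3}s^{1/3}.
\]
The last term is at most $L^{O(1)}n^2\lambda_G^{4/3}s^{-1/3}$, which is negligible.

\medskip
All remaining terms have $\omega_c^2\le P\Xi$ and $\sigma_{c,g}\le2\alpha s/G=2\alpha m_g\lambda_g$.

\medskip\noindent\textbf{Case 3: the remaining terms, when $\alpha<\beta/\lambda$.}
Take $\varrho=2\alpha\lambda_g$ and $\mathcal M=2\alpha n$ in \eqref{eq:crude}. Then $(\beta+\varrho)n\mathcal M\le6\beta^2\Delta^Gn^2/\lambda$, which is negligible.

\medskip\noindent\textbf{Case 4: the remaining terms, when $\alpha\ge\beta/\lambda$.}
With $W_g:=(\sum_iW_{B_{g,i}}^2)^{1/2}$, the bounds \eqref{eq:adm} now give
\begin{equation}\label{eq:caps}
\|Y_{c,g}\|^2\le6P(\alpha s/G)^2,\qquad\sum_c\|Z_{c,g}\|^2\le P\big(3\alpha^2nKG\lambda_g+2W_g^2\big).
\end{equation}
We compare each scale with $\lambda_*:=\Xi/(\alpha^2n)$.

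If $\lambda_g\ge P^3\lambda_*$, then $|\omega_c|\le\alpha\sqrt{n\lambda_g}/P\le\alpha n/(P\sqrt{m_gKG})$. Therefore
\[
|\omega_c|\,\|Y_{c,g}\|\,\|Z_{c,g}\|\le\frac{\alpha n}P\Big(\frac{\|Y_{c,g}\|^2}{m_g}+\frac{\|Z_{c,g}\|^2}{KG}\Big).
\]

If $\lambda_g\le\lambda_*/P^3$, then by \eqref{eq:caps} and Cauchy--Schwarz the scale $g$ contributes at most
\[
CP\sqrt{K\Xi}\;\frac{\alpha s}G\Big(\alpha\sqrt{nKG\lambda_g}+W_g\Big)
\le\frac{CP\,\alpha N\Xi}{\sqrt G}\sqrt{\frac{\lambda_g}{\lambda_*}}+\frac{\alpha nW_g^2}P+\frac{CP^3\alpha N\Xi}{G^2K}.
\]
Over these scales, the first terms on the right form a geometric series with sum $O(\mathcal B)$. The last terms also sum to $O(\mathcal B)$, because $K\ge P^3$.

Only $O(\log P/\log\Delta+1)=O(1)$ scales remain. For these we use $\omega_cf_v\le\kappa f_v^2+\omega_c^2/(4\kappa)$. Each of them contributes at most
\[
\kappa\sum_c\sum_{v\in A_{c,g}}x_vf_v^2+\frac{2\alpha s}G\cdot\frac{K\Xi}{4\kappa}
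=\kappa\sum_c\sum_{v\in A_{c,g}}x_vf_v^2+\frac{\mathcal B}2.
\]
Every summand of $Q[x]$ has been used at most once, so adding the four cases proves the proposition.
\end{proof}

\subsection{Proofs for the Auxiliary Results}\label{sec:aux}

Averaging over signs with product one is a standard way of decoupling cubic forms, and choosing two vectors at random and the third greedily is a standard way of bounding them from below (see \cite{ES,KN,Barak}). We use these in Lemmas \ref{lem:polar} and \ref{lem:test}, respectively. The trace bound in Lemma \ref{lem:polar} uses Krivine's rounding \cite{Krivine}.

\begin{proof}[Proof of Lemma \ref{lem:polar}]
Taking $u=(\one+y)/2$ with $y\in[-1,1]^n$ gives
\begin{equation}\label{eq:shift}
3T(\one,\one,y)+3B[y]+T(y,y,y)\le48\delta n.
\end{equation}
Averaging over $\pm y$ shows that $B[y]\le16\delta n$. Next, apply \eqref{eq:shift} to $(s_1x+s_2y+s_3z)/3$, and average over the signs with $s_1s_2s_3=1$. This gives
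\[
\tfrac29T(x,y,z)+\tfrac13\big(B[x]+B[y]+B[z]\big)\le48\delta n,
\]
and the bound on $T(x,y,z)$ follows from $-B\preceq|B|$.

Finally, let $S$ be a symmetric matrix with $\|S\|_\op\le1$ and $\tr(BS)=\tr|B|$, and let $S_0$ be $S$ with its diagonal removed. Then $\|S_0\|_\op\le2$, and $\tr(BS_0)=\tr|B|$ because $B$ has zero diagonal. The operator norm is submultiplicative for entrywise products, so the matrix with entries $\sin((S_0)_{ij}/4)$ has norm at most $\sinh(1/2)<1$. Adding the identity to it gives the covariance matrix of a centered Gaussian vector with unit variances. The vector $y$ of its signs has $\E y_iy_j=(S_0)_{ij}/(2\pi)$ for $i\ne j$. Hence $\tr|B|=2\pi\,\E B[y]\le32\pi\delta n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
By \cite[Theorem 4.4.5]{Vershynin}, every $k\times m$ matrix $M$ with independent mean zero entries in $[-1,1]$ satisfies
\begin{equation}\label{eq:vershynin}
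\P\big(\|M\|_\op>C(\sqrt k+\sqrt m+u)\big)\le2e^{-u^2}\qquad(u>0).
\end{equation}
Apply this to $M$ with $u^2=10L$, and with $u^2=10mL$ to every submatrix $M_S$ formed by a set $S$ of at most $m$ rows. There are at most $(n+1)^m$ such sets. So with probability at least $1-n^{-5}$, we have $\|M\|_\op^2\le C(k+m+L)$ and $\|M_S\|_\op^2\le CmL$ for all $S$. In that event fewer than $m$ rows can have $(M\zeta)_i^2>CL\|\zeta\|^2$, and (ii) follows.

For (i), order the coordinates of $y$ by decreasing absolute value, and split $y$ into consecutive pieces $y^{(1)},y^{(2)},\ldots$ of $m$ coordinates each (the last may be shorter). Then $\|y^{(i+1)}\|\le\|y^{(i)}\|_1/\sqrt m$, and so $\|M^\top y\|\le\sqrt{CmL}\,(\|y\|+\|y\|_1/\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $[u]_b$ denote the vector $u$ with each coordinate truncated to $[-b,b]$. If $u=Ug$ for a standard Gaussian vector $g$, then $[u]_b$ and $u-[u]_b$ have mean zero, and
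\begin{equation}\label{eq:poincare}
\operatorname{Cov}([u]_b)\preceq\|U\|_\op^2I,\qquad
\operatorname{Cov}(u-[u]_b)\preceq\|U\|_\op^2\diag\big(\P(|u_i|>b)\big).
\end{equation}
Both bounds follow from the Gaussian Poincar\'e inequality, applied to linear combinations of the coordinates.

Let $g,h$ be independent standard Gaussian vectors, and let $J_a:=(J_{aic})_{i,c}$. Set
\[
x:=Xg,\qquad z:=Zh,\qquad W:=\sum_ag_aJ_a,\qquad w:=Wh.
\]
Then $\E\,T(x,w,z)=\langle T,(X\otimes I\otimes Z)J\rangle$ and $\E ww^\top=\rho_2(J)$. By Wick's formula,
\[
\sum_i\E w_i^4\le9\tau\|J\|^2,\qquad
\E\tr\big((WW^\top)^2\big)\le\tr\big(\rho_2(J)^2\big)+2\tr\big(\rho_3(J)^2\big)\le3\Lambda\|J\|^2.
\]
Let $W'$ be obtained from $W$ by replacing all singular values above $M\sqrt\Lambda$ with zero. Put $w':=W'h$ and $y:=[w']_M$. Since $W'W'^\top\preceq WW^\top$, we have $\E(w'_i)^4\le\E w_i^4$, $\ \E\|y\|^2\le\|J\|^2$ and $\E\,\Gamma[w']\le\tr(\Gamma\rho_2(J))$. The last display gives
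\begin{equation}\label{eq:err}
\E\|w-y\|^2\le2\,\E\|W-W'\|^2+2\,\E\|w'-y\|^2\lesssim\|J\|^2/M^2.
\end{equation}
Applying \eqref{eq:poincare} to $w'$, conditionally on $g$, gives
\begin{equation}\label{eq:costy}
\E\,\Gamma[y]\le2\,\E\,\Gamma[w']+2C_0M^2\Lambda\sum_i\P(|w'_i|>M)\lesssim\tr(\Gamma\rho_2(J))+\Lambda\tau\|J\|^2.
\end{equation}

Next, let $\bar x:=[x]_1$ and $\bar z:=[z]_1$. Each coordinate of $x$ or $z$ leaves $[-1,1]$ with probability at most $2e^{-R/(2C_1)}\le L^{-4}$. By \eqref{eq:poincare}, $\E\,\Gamma[\bar x]\lesssim n\|X\|_\op^2$ and $\E\,\Gamma[\bar z]\lesssim\mathfrak c(Z)$. Now apply condition (c) to $(\bar x,y/M,\bar z)$ and use \eqref{eq:costy}. This bounds $\E\,T(\bar x,y,\bar z)$ by a constant times the first term in the lemma.

It remains to estimate the expectation of
\[
T(x,w,z)-T(\bar x,y,\bar z)=T(x,w-y,z)+T(x-\bar x,y,z)+T(\bar x,y,z-\bar z).
\]
For independent mean zero vectors $u,u'$, the assumption $\rho(T)\preceq\Gamma$ gives
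\[
\E\|T(u,\cdot,u')\|^2\le\|\operatorname{Cov}(u)\|_\op\tr\big(\Gamma\operatorname{Cov}(u')\big).
\]
By Cauchy--Schwarz and \eqref{eq:err}, the first of the three terms has expectation $O\big(M^{-1}\|X\|_\op\|J\|\sqrt{\mathfrak c(Z)}\big)$. By \eqref{eq:poincare}, the other two have expectation
\[
O\big(L^{-2}\sqrt n\,\|X\|_\op\|Z\|_\op\|J\|\big)=O\big(L^{-1}\|X\|_\op\|J\|\sqrt{\mathfrak c(Z)}\big).
\]
Since $L\ge M$ for large $n$, the lemma follows.
\end{proof}

\end{document}
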